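\documentclass[11pt]{article}
\usepackage[margin=1.125in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of low-bandwidth recovery of linear functions\\ of Reed-Solomon-encoded data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shutty and Wootters showed that any linear function of data encoded with a full-length Reed-Solomon code can be computed from a few subfield symbols per node, even at high rate and with erasures. We give a short proof of their theorem, with the same hypotheses and the same bandwidth. We write the function as a weighted sum of codeword symbols, cut the polynomial of weights into blocks, and observe that inserting a field trace does not change the contribution of a block. The proof uses only interpolation and the vanishing of power sums over a finite field, and it gives the decoder in closed form. In an appendix, we extend the argument to fields with no large subfield.
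\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a storage system with $n$ nodes, which protects $k$ data symbols from a finite field $\F$ by keeping one symbol of a Reed-Solomon codeword on each node. A user wants a single linear combination of the data. She could read $k$ nodes and decode everything, but she would then download $k\log_2|\F|$ bits to learn one element of $\F$.

Shutty and Wootters~\cite{SW22} proved that she can do much better. Over suitable extension fields, a constant number of bits from each surviving node is enough, even when the number of failed nodes is close to the distance of the code. In this paper we show that their theorem has a proof of less than a page.

\subsection{Low-Bandwidth Function Evaluation}

We work with the \emph{full-length Reed-Solomon code} of dimension $k\ge 1$ over $\F=\F_Q$. The data is the coefficient vector of a polynomial $f\in\F[X]$ of degree less than $k$, and we identify it with $f$. There are $n=Q$ nodes, indexed by $\F$, and node $\alpha$ stores $f(\alpha)$. The model is that of~\cite{SW22}.

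\begin{definition}[Evaluation scheme]
An \emph{evaluation scheme} for a class $\mathcal F$ of functions assigns to each $F\in\mathcal F$ maps $g_\alpha:\F\to\{0,1\}^{b_\alpha}$, one for each node, such that the messages $g_\alpha(f(\alpha))$ determine $F(f)$ for all data $f$. It has \emph{bandwidth} at most $b$ if always $\sum_\alpha b_\alpha\le b$. It \emph{tolerates failures in} $\cI\subseteq\F$ if always $b_\alpha=0$ for $\alpha\in\cI$.
\end{definition}

As in~\cite{SW22}, the scheme may depend on $\cI$. Throughout, $\mathcal F$ is the class of all $\F$-linear functions $F:\F^k\to\F$.

\subsection{Our Results}

Our contribution is a new proof of the following theorem.

\begin{theorem}[\cite{SW22}, simplified; see Theorem~\ref{thm:main}]\label{thm:informal}
Let $\eps>\gamma>0$, and let $n=Q=q^t$ for some $t\ge2$ and some prime power $q\ge 2/(\eps-\gamma)$. If $k\le(1-\eps)n$ and $|\cI|<\gamma n$, then there is an evaluation scheme for $\mathcal F$ that tolerates failures in $\cI$ and has bandwidth $O(n\log q/(\eps-\gamma))$.
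\end{theorem}

We comment on the scope of the proof.
\begin{itemize}
\item \textbf{Parameters.} Theorem~\ref{thm:main} is the detailed main theorem of~\cite{SW22}, with no change in hypotheses or constants. Its proof consists of Lemmas~\ref{lem:weights} and~\ref{lem:trace} and one degree count, and it uses no result from~\cite{SW22}.

\item \textbf{Explicitness.} The entire scheme is one formula, equation~\eqref{eq:scheme}.

\item \textbf{Other fields.} The abstract of~\cite{SW22} quotes the bound $O(n/(\eps-\gamma))$ for fields of constant characteristic. The theorem proved there needs a subfield of size $q>1/(\eps-\gamma)$ and pays a factor of $\log q$. Appendix~\ref{app:small} removes both restrictions, and so proves that form of the statement too. The main proof does not depend on the appendix.
\end{itemize}

\subsection{Related Work}

\paragraph{The original proof.}
The closest work is~\cite{SW22} itself, and we know of no other proof of its main theorem. (We use the numbering of the arXiv version.) That proof has three layers. The first describes linear schemes through subspaces and their trace duals (Proposition~5 and Lemma~6). The second reduces $\tr(v(X)f(X))$ modulo $X^Q-X$ and isolates one coefficient, under conditions on a triple of degree parameters (Lemma~10 and Theorem~11). The third chooses such triples and joins the resulting schemes by an induction over overlapping windows of coefficients (Claims~14--16).

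Several ideas below come from that proof. Nodes send traces of $v(\alpha)f(\alpha)$, for a few polynomials $v$ that vanish on $\cI$, and each $v$ handles one part of $F$. Exponents divisible by $q^{t-1}$ are used because their Frobenius conjugates are small; our Lemma~\ref{lem:trace} can be viewed as a dual form of their coefficient computation. What is new is the direct route. A single identity replaces the first two layers, and factoring out the failed nodes \emph{before} splitting $F$ removes the third.

\paragraph{Repair of Reed-Solomon codes.}
Downloading traces and combining them through parity checks is the method of Guruswami and Wootters~\cite{GW17} for repairing one symbol. Excluding nodes by multiplying with a polynomial that vanishes on them is a standard device in that area; see, for example,~\cite{TYB19}. The Frobenius orbits of exponents also appear in the analysis of trace repair in~\cite{KKK25}.

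\paragraph{Other classes of functions.}
Kiah, Kim, Kruglik, Ling and Wang~\cite{KKKLW22} give explicit schemes for weighted sums of $\ell$ codeword symbols. These download $t-s$ subfield symbols from each of at least $\ell q^s-\ell+k$ nodes. They improve on~\cite{SW22} for small $\ell$, but do not give a constant download per node when $\ell=\Theta(n)$ and $t$ grows. Blackwell and Wootters~\cite{BW26} prove lower bounds for quadratic functions.

\subsection{Organization}
Section~\ref{sec:tech} fixes notation and explains the idea. Section~\ref{sec:framework} contains the two lemmas, and Section~\ref{sec:proof} derives the main theorem from them. Section~\ref{sec:conc} lists some questions.

\section{Notation and Technical Overview}\label{sec:tech}

\subsection{Notation}
Let $Q=q^t$, $\F=\F_Q$ and $\B=\F_q$. The field trace $\tr(x)=\sum_{i=0}^{t-1}x^{q^i}$ takes values in $\B$, so it can be sent with $\lceil\log_2q\rceil$ bits. Sums over $\alpha$ range over all of $\F$ unless stated otherwise, and $0^0=1$. For a set $\cI$ of failed nodes, we put
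\[ Z(X)=\prod_{\beta\in\cI}(X-\beta). \]

We use the following standard fact: for $P\in\F[X]$,
\begin{equation}\label{eq:powersum}
\sum_\alpha P(\alpha)=0\qquad\text{whenever }\deg P\le Q-2.
\end{equation}
It suffices to check this for $P=X^j$. If $j=0$, the sum is $Q$, which is zero in $\F$. If $1\le j\le Q-2$, some nonzero $c\in\F$ has $c^j\ne1$, and the substitution $\alpha\mapsto c\alpha$ shows that the sum equals $c^j$ times itself.

\subsection{Technical Overview}
Any linear function is a weighted sum of the symbols $Z(\alpha)f(\alpha)$, with weights given by a polynomial $w$. Cut $w$ into blocks of $L$ coefficients. Each block contributes a sum $\sum_\alpha\alpha^eh(\alpha)$, where $e$ is a multiple of $L$, the polynomial $h$ has degree less than $L+|\cI|+k$, and node $\alpha$ can compute $h(\alpha)$.

Now let the node send $\tr(h(\alpha))$ in place of $h(\alpha)$. This adds the error terms $\sum_\alpha\alpha^eh(\alpha)^{q^i}$ for $1\le i\le t-1$. If $q^{t-1}$ divides $L$, each error term is the $q^i$-th power of a sum to which~\eqref{eq:powersum} applies, so it is zero. Each block therefore costs one subfield symbol per node.

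\section{Framework for linear functions and RS codes}\label{sec:framework}

The first lemma expresses $F$ in terms of the surviving nodes.

\begin{lemma}\label{lem:weights}
Suppose that $k+|\cI|\le Q$. For every $F\in\mathcal F$ there is a polynomial $w$ of degree less than $Q$ such that, for all $f$ of degree less than $k$,
\[ F(f)=\sum_\alpha w(\alpha)Z(\alpha)f(\alpha). \]
\end{lemma}
\begin{proof}
Since $\deg(Zf)<Q$, the linear map $f\mapsto(Z(\alpha)f(\alpha))_{\alpha\in\F}$ is injective. Hence $F$ is a linear combination of its $Q$ coordinates. Let $w$ interpolate the coefficients of this combination.
\end{proof}

The second lemma says when a trace can be inserted for free.

\begin{lemma}\label{lem:trace}
Let $e\ge0$ be a multiple of $q^{t-1}$, and let $h\in\F[X]$ satisfy $\deg h+e/q\le Q-2$. Then
\[ \sum_\alpha\alpha^e\,\tr(h(\alpha))=\sum_\alpha\alpha^e\,h(\alpha). \]
\end{lemma}
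\begin{proof}
Expand the trace. The term $i=0$ gives the right-hand side. For $1\le i\le t-1$, the number $e/q^i$ is an integer and $X^{e/q^i}h(X)$ has degree at most $Q-2$. Since $x\mapsto x^{q^i}$ is additive, \eqref{eq:powersum} gives
\[ \sum_\alpha\alpha^e\,h(\alpha)^{q^i}=\Big(\sum_\alpha\alpha^{e/q^i}h(\alpha)\Big)^{q^i}=0.\qedhere \]
\end{proof}

\section{Proof of main theorem}\label{sec:proof}

To illustrate the lemmas, we first recover the scheme of~\cite{SW22} for rates up to about $1/2$ with no failures. It is not needed for the main theorem.

\begin{theorem}[{\cite[Theorem 12]{SW22}}]
Let $n=Q=q^t$ with $t\ge2$, and let $k\le\lfloor q/2\rfloor(q-1)q^{t-2}$. Then there is an evaluation scheme for $\mathcal F$ with bandwidth $n\lceil\log_2q\rceil$.
\end{theorem}
\begin{proof}
Let $e=\lceil q/2\rceil q^{t-1}$, so that $k\le(Q-e)(1-1/q)\le e-e/q$. Take $w$ from Lemma~\ref{lem:weights} with $\cI=\emptyset$, and write $w=v_0+X^ev_1$ with $\deg v_0<e$ and $\deg v_1<Q-e$. Both $\deg(v_0f)$ and $\deg(v_1f)+e/q$ are at most $Q-2$. By~\eqref{eq:powersum} and Lemma~\ref{lem:trace}, $F(f)=\sum_\alpha\alpha^e\,\tr(v_1(\alpha)f(\alpha))$, so each node sends one trace.
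\end{proof}

The general case uses more blocks.

\begin{theorem}[{\cite[Theorem 13]{SW22}}]\label{thm:main}
Let $n=Q=q^t$, where $q$ is a prime power and $t\ge2$. Let $\eps,\gamma>0$ and $\delta$ satisfy $\gamma+1/q\le\delta<\eps$, with $(\eps-\delta)q$ an integer. Let $k\le(1-\eps)Q$, and let $\cI\subseteq\F$ have size $|\cI|<\gamma n$. Then the full-length Reed-Solomon code of dimension $k$ has an evaluation scheme for all linear functions that tolerates failures in $\cI$ and has bandwidth at most
\[ (n-|\cI|)\cdot\frac1{\eps-\delta}\cdot\lceil\log_2q\rceil. \]
\end{theorem}

\begin{proof}
Let $L=(\eps-\delta)Q$. By hypothesis, $L$ is a positive multiple of $q^{t-1}$, and
\begin{equation}\label{eq:budget}
L+|\cI|+k\le(1+\gamma-\delta)Q\le Q-Q/q.
\end{equation}
Given $F$, take $w$ from Lemma~\ref{lem:weights} and cut its coefficients into blocks of length $L$:
\[ w(X)=\sum_{r=0}^{s}X^{rL}v_r(X),\qquad \deg v_r<L,\qquad s=\Big\lfloor\frac{Q-1}{L}\Big\rfloor. \]
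The polynomials $v_r$ do not depend on $f$. Putting $h_r=v_rZf$, we have
\[ F(f)=\sum_{r=0}^{s}\sum_\alpha\alpha^{rL}h_r(\alpha), \]
and $\deg h_r\le Q-Q/q-2$ by~\eqref{eq:budget}. The term $r=0$ vanishes by~\eqref{eq:powersum}. Lemma~\ref{lem:trace} applies to each other term, because $rL$ is a multiple of $q^{t-1}$ and $rL/q<Q/q$. Since $Z$ vanishes on $\cI$, we obtain
\begin{equation}\label{eq:scheme}
\boxed{\;F(f)=\sum_{r=1}^{s}\ \sum_{\alpha\notin\cI}\alpha^{rL}\,\tr\big(v_r(\alpha)Z(\alpha)f(\alpha)\big).\;}
\end{equation}
Each node $\alpha\notin\cI$ computes its $s$ traces in~\eqref{eq:scheme} from its symbol $f(\alpha)$ and sends them, and the user evaluates the sum. The bandwidth is $(n-|\cI|)\,s\,\lceil\log_2q\rceil$, and $s<Q/L=1/(\eps-\delta)$.
\end{proof}

\begin{remark}
To deduce Theorem~\ref{thm:informal}, let $x=(\eps-\gamma)q\ge2$ and define $\delta$ by $(\eps-\delta)q=\lfloor x\rfloor-1$. Then $\delta\ge\gamma+1/q$, and $\eps-\delta\ge(\eps-\gamma)/3$ because $\lfloor x\rfloor-1\ge x/3$.
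\end{remark}

\section{Conclusion}\label{sec:conc}
The theorem of Shutty and Wootters follows from cutting a polynomial into blocks and applying one identity about traces. The proof suggests two questions.
\begin{enumerate}
\item The messages in~\eqref{eq:scheme} depend on $\cI$. Is similar bandwidth possible when only the user knows which nodes have failed?
\item Lemma~\ref{lem:trace} sums over the whole field. Which evaluation sets of size $o(Q)$ admit a similar identity?
\end{enumerate}

\begin{thebibliography}{KKKLW22}
\bibitem[BW26]{BW26} K.~Blackwell and M.~Wootters. Limitations to computing quadratic functions on Reed-Solomon encoded data. In \emph{ITCS 2026}. arXiv:2505.08000.

\bibitem[GW17]{GW17} V.~Guruswami and M.~Wootters. Repairing Reed-Solomon codes. \emph{IEEE Transactions on Information Theory}, 63(9):5684--5698, 2017.

\bibitem[KKK25]{KKK25} W.~Kim, S.~Kruglik and H.~M.~Kiah. Trace repair never loses to classical repair: exact and explicit helper nodes selection. arXiv:2509.06492, 2025.

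\bibitem[KKKLW22]{KKKLW22} H.~M.~Kiah, W.~Kim, S.~Kruglik, S.~Ling and H.~Wang. Explicit low-bandwidth evaluation schemes for weighted sums of Reed-Solomon-coded symbols. arXiv:2209.03251, 2022.

\bibitem[SW22]{SW22} N.~Shutty and M.~Wootters. Low-bandwidth recovery of linear functions of Reed-Solomon-encoded data. In \emph{ITCS 2022}, LIPIcs 215, 117:1--117:19. arXiv:2107.11847.

\bibitem[TYB19]{TYB19} I.~Tamo, M.~Ye and A.~Barg. The repair problem for Reed-Solomon codes: optimal repair of single and multiple erasures with almost optimal node size. \emph{IEEE Transactions on Information Theory}, 65(5):2673--2695, 2019.
\end{thebibliography}

\appendix
\section{Fields with no large subfield}\label{app:small}

Theorem~\ref{thm:main} says nothing about, for example, high-rate codes over $\F_{2^t}$ with $t$ prime. This appendix goes beyond that theorem by allowing any $q$. Taking $q$ to be the characteristic gives bandwidth $O(n/(\eps-\gamma))$ over every field of constant characteristic.

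\begin{theorem}
Let $n=Q=q^t$ for any prime power $q$ and any $t\ge1$. Let $0\le\gamma<\eps<1$, $k\le(1-\eps)n$ and $|\cI|\le\gamma n$. Then there is an evaluation scheme for $\mathcal F$ that tolerates failures in $\cI$ and has bandwidth at most $108\,q\lceil\log_2q\rceil\,n/(\eps-\gamma)$.
\end{theorem}

The blocks must now be shorter than $q^{t-1}$, so the error terms in Lemma~\ref{lem:trace} need not vanish. We cancel some of them with extra traces and move the others to a smaller set of blocks.

\begin{proof}
Let $m\ge1$ be the least integer with $q^m\ge3/(\eps-\gamma)$. Since $q^m<3q/(\eps-\gamma)$, it suffices to download $36q^m$ elements of $\B$ from each surviving node. If $t<4m$, the nodes can send their whole symbols, so assume $t\ge4m$. Put $L=q^{t-m}$ and $g=Zf$, and note that $3L+|\cI|+k\le Q$.

\paragraph{Set-up.}
The map $x\mapsto x^{q^i}$ on $\F$ depends only on $i$ modulo $t$, and we let $i$ range over $T=\{-2m,\dots,t-2m-1\}$. For $0\le r<q^m$, $i\in T$ and $v\in\F[X]$, define
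\[ S(r,i,v)=\sum_\alpha\alpha^{rL}\big(v(\alpha)g(\alpha)\big)^{q^i}. \]
This is additive in $v$. Write $r$ with $m$ digits in base $q$. The \emph{level} of $r\ne0$ is its number of leading zeros plus its number of trailing zeros, and the level of $0$ is $m$. For $\ell<m$, at most $(\ell+1)q^{m-\ell}$ values of $r$ have level $\ell$.

Let $D_0=L$ and $D_{\ell+1}=D_\ell+L/q^\ell$, so that $D_\ell\le3L$. We show by induction on $\ell=0,\dots,m$ that
\begin{equation}\label{eq:inv}
F(f)=K+\sum_{r\text{ of level}\,\ge\,\ell}\ \sum_{i\in T}S(r,i,v_{r,i}),\qquad\deg v_{r,i}<D_\ell,
\end{equation}
where the $v_{r,i}$ do not depend on $f$ and the user can compute $K$ from the traces downloaded so far. For $\ell=0$, take $K=0$, let the $v_{r,0}$ be the blocks of length $L$ of the polynomial $w$ from Lemma~\ref{lem:weights}, and let all other $v_{r,i}$ be zero. To pass from $\ell<m$ to $\ell+1$, we remove each $r$ of level $\ell$ in two steps.

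\paragraph{Cancelling the terms with $|i|\le2\ell$.}
Fix $\theta$ with $\F=\B(\theta)$. The elements $\theta_i=\theta^{q^{-i}}$, for $i\in T$, are distinct. By inverting a Vandermonde matrix, we find polynomials $u_0,\dots,u_{4\ell}$ of degree less than $D_\ell$ with $\sum_j\theta_i^ju_j=v_{r,i}$ for all $|i|\le2\ell$. Each node sends the $4\ell+1$ traces $\tr(u_j(\alpha)g(\alpha))$. For nodes in $\cI$ these are zero and need not be sent. The user then knows
\[ \sum_{j=0}^{4\ell}\theta^j\sum_\alpha\alpha^{rL}\,\tr\big(u_j(\alpha)g(\alpha)\big)=\sum_{i\in T}S\Big(r,i,\sum_{j=0}^{4\ell}\theta_i^ju_j\Big). \]
Add the left side to $K$ and subtract the right side from the double sum in~\eqref{eq:inv}. Now $v_{r,i}=0$ for $|i|\le2\ell$, and the other $v_{r,i}$ still have degree less than $D_\ell$.

\paragraph{Moving the terms with $|i|>2\ell$.}
We choose a nonzero digit $c$ of $r$, with place value $q^a$, and an integer $b$ as follows.
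\begin{itemize}
\item If $i>2\ell$, take the lowest nonzero digit, so $0\le a\le\ell$. Put $b=a+t-m-i$.
\item If $i<-2\ell$, take the highest nonzero digit, so $m-1-\ell\le a\le m-1$. Put $b=a-m-i$, which lies between $\ell$ and $2m-1$.
\end{itemize}
In both cases $0\le b\le t-m-\ell-1$ and $b+i\equiv a+t-m\pmod t$. Hence $cq^b<L/q^\ell$ and $\alpha^{cq^aL}=(\alpha^{cq^b})^{q^i}$ for all $\alpha$, which gives
\[ S(r,i,v_{r,i})=S\big(r-cq^a,\ i,\ X^{cq^b}v_{r,i}\big). \]
The level of $r-cq^a$ exceeds $\ell$, and the new polynomial has degree less than $D_{\ell+1}$. Collecting terms gives~\eqref{eq:inv} for $\ell+1$.

\paragraph{Finishing.}
When $\ell=m$, only $r=0$ remains. Since $\deg(v_{0,i}\,g)\le3L+|\cI|+k-2\le Q-2$, each term $S(0,i,v_{0,i})=\big(\sum_\alpha v_{0,i}(\alpha)g(\alpha)\big)^{q^i}$ vanishes by~\eqref{eq:powersum}. Thus $F(f)=K$. The number of traces sent by each node is at most
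\[ \sum_{\ell=0}^{m-1}(\ell+1)(4\ell+1)q^{m-\ell}\le q^m\sum_{\ell\ge0}\frac{4\ell^2+5\ell+1}{2^\ell}=36q^m.\qedhere \]
\end{proof}

\end{document}
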